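# Exact bounds on the range corrections in strongly interacting Fermi gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ground state of a Fermi gas near a Feshbach resonance is characterized by the Bertsch parameter $\xi_s$, the contact $\zeta$ and the coefficient $\zeta_e$ of the leading effective-range correction. We show that these universal numbers obey $\zeta_e\le \xi_s\zeta/2$. The inequality follows from a nonperturbative comparison between resonances of different widths. Measured values of $\xi_s$ and $\zeta$ give $\zeta_e\le 0.156(6)$, and Monte Carlo results reach between 56 and 82 percent of this bound. We also extend the Tan relations by one order, enclosing the $1/k^6$ tail of the momentum distribution between two thermodynamic quantities. Finally, we obtain a lower bound on the coherence of close pairs from ground state energies alone.

## 1. FESHBACH RESONANCES OF FINITE WIDTH

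The universality of a dilute Fermi gas rests on the effective range $r_e$ being small compared with the distance between the atoms. Near infinite scattering length $a$, the ground state energy density of the balanced gas has the expansion

$$
\epsilon=\frac{k_F^5}{10\pi^2m}\Big(\xi_s-\frac{\zeta}{k_Fa}+\zeta_e\,k_Fr_e+\ldots\Big),\tag{1}
$$

where $\hbar=k_B=1$. As reviewed by Zwerger [1], the first two coefficients have been measured. By the Tan relations [2], the second also fixes the contact density $\mathcal C=2\zeta k_F^4/5\pi$, which is the weight of the $1/k^4$ tail of the momentum distribution.

Much less is known about the next order. Werner and Castin [3] have shown that $\zeta_e$ is model independent and have connected it with the $1/k^6$ tail. Related identities follow from the operator product expansion [4,5]. These results do not restrict the value of $\zeta_e$. It has been taken from simulations, which scatter between 0.087 and 0.127 [6–8], and has been regarded as likely to be independent of $\xi_s$ and $\zeta$ [7]. Moreover, the $1/k^6$ tail involves the center of mass energy of close pairs, which is not a thermodynamic quantity.

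In the following, we supplement these identities by inequalities, which to our knowledge are new. The tools are standard: completing a square in a boson field, and the stability condition $\langle A^\dagger[K,A]\rangle\ge0$ of a ground state [9].

The results of this section are proved at finite volume and cutoff, and carry over to any limit in which the pressures converge. Sections 2 and 3 also use the existence of the zero-range limit and the range expansion of Ref. [3]. These are standard assumptions which we do not prove.

### 1.1 Two-channel model

We start from the two-channel model [1] in a periodic box of volume $V$. The chemical potentials $\mu_\uparrow,\mu_\downarrow$ are arbitrary, and $\mu$ denotes their mean. The grand canonical Hamiltonian is

$$
K=K_F+\sum_{\mathbf Q}(\nu+E_Q)\,b^\dagger_{\mathbf Q}b_{\mathbf Q}
+\tilde g\sum_{\mathbf Q}\big(b^\dagger_{\mathbf Q}P_{\mathbf Q}+P^\dagger_{\mathbf Q}b_{\mathbf Q}\big).\tag{2}
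$$

Here $K_F=\sum_{\mathbf k\sigma}(k^2/2m-\mu_\sigma)c^\dagger_{\mathbf k\sigma}c_{\mathbf k\sigma}$ describes free atoms. The bosons $b_{\mathbf Q}$ are closed channel molecules with kinetic energy $E_Q=Q^2/4m$. Their bare detuning $\nu_c$ enters through $\nu=\nu_c-2\mu$. The pair operator

$$
P_{\mathbf Q}=V^{-1/2}\sum_{\mathbf q}\chi(q)\,c_{\mathbf Q/2-\mathbf q\downarrow}\,c_{\mathbf Q/2+\mathbf q\uparrow}
$$

contains a cutoff function with $\chi(0)=1$. We retain a finite but arbitrarily large number of fermionic modes, so that the $P_{\mathbf Q}$ are bounded.

The two-body problem connects the bare parameters with $a$ and with the length $r^\star$, which is large for a narrow resonance [1]:

$$
r^\star=\frac{4\pi}{m^2\tilde g^2},\qquad \frac1a=\Lambda-mr^\star\nu_c,\qquad 
\Lambda=4\pi\int\!\frac{d^3q}{(2\pi)^3}\frac{\chi^2(q)}{q^2}.\tag{3}
$$

In the limit $\chi\to1$ at fixed $a$ and $r^\star$, the phase shift obeys $k\cot\delta_0=-1/a-r^\star k^2$. Thus $r_e=-2r^\star$. The contact density is determined by the number $N_b$ of molecules [1,10],

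$$
\mathcal C=4\pi m\,\frac{\partial p}{\partial(1/a)}=\frac{4\pi N_b}{r^\star V}.\tag{4}
$$

We will compare the pressure $p$ of this model with the pressure $p_0$ of the single channel model

$$
K_0(G)=K_F-G\sum_{\mathbf Q}P^\dagger_{\mathbf Q}P_{\mathbf Q},\tag{5}
$$

whose inverse scattering length is $\Lambda-4\pi/mG$. For the choice $G=\tilde g^2/\nu$, Eq. (3) gives $4\pi/mG=mr^\star\nu$. The inverse scattering length of (5) is then

$$
\frac1{a_\mu}=\frac1a+2m\mu\,r^\star .\tag{6}
$$

This is the value of $-k\cot\delta_0$ for two atoms which collide with energy $2\mu$. We assume $\nu>0$. This is equivalent to $1/a_\mu<\Lambda$ and always holds near the zero-range limit.

### 1.2 Comparison with a broad resonance

Choose an energy $0\le\eta<\nu$ and define $B_{\mathbf Q}=b_{\mathbf Q}+\tilde gP_{\mathbf Q}/(\nu-\eta)$. Expanding $B^\dagger B$ shows that

$$
K=K_0\Big(\frac{\tilde g^2}{\nu-\eta}\Big)+\sum_{\mathbf Q}(\eta+E_Q)\,b^\dagger_{\mathbf Q}b_{\mathbf Q}+(\nu-\eta)\sum_{\mathbf Q}B^\dagger_{\mathbf Q}B_{\mathbf Q}.\tag{7}
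$$

The last term is non-negative. By the min-max principle, dropping it can only lower each eigenvalue. The remaining terms act separately on the fermions and the bosons, so their partition function factorizes. For a large volume and $\eta>0$ we obtain

$$
p\Big(\mu,T,\frac1a,r^\star\Big)\le p_0\Big(\mu,T,\frac1a+mr^\star(2\mu+\eta)\Big)+\frac{2^{3/2}\,T}{\lambda_T^3}\,g_{5/2}\big(e^{-\eta/T}\big),\tag{8}
$$

where $\lambda_T=\sqrt{2\pi/mT}$ and $g_{5/2}$ is the Bose function. At every temperature, the universal equation of state therefore bounds that of a resonance of arbitrary width.

At zero temperature we may set $\eta=0$. The ground state value $\Omega=-pV$ of $K$ is then at least the ground state value $\Omega_0$ of $K_0(\tilde g^2/\nu)$.

For a bound in the opposite direction, take a coherent state of the $\mathbf Q=0$ molecules with real amplitude $\beta$, and put $\Delta=-\tilde g\beta/\sqrt V$. The expectation value of (2) in this state is the fermionic operator

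$$
K_F-\Delta\sqrt V\,(P_0+P_0^\dagger)+V\Delta^2/G,\qquad G=\tilde g^2/\nu .
$$

Minimizing over the fermionic state and over $\Delta$ gives the BCS mean-field pressure at scattering length $a_\mu$. Altogether, we have at $T=0$

$$
p_{\rm BCS}(\mu,1/a_\mu)\;\le\;p(\mu,1/a,r^\star)\;\le\;p_0(\mu,1/a_\mu).\tag{9}
$$

### 1.3 Dependence on the width

The two outer members of (9) depend on the width only through $a_\mu$. We now show that $p$ moves monotonically between them when $r^\star$ is varied at fixed $\mu$ and $a_\mu$. Along this path $G$ is constant, while

$$
\nu=\frac{4\pi}{m^2Gr^\star},\qquad \tilde g=\sqrt{G\nu}.
$$

The Hamiltonian conserves the total number of atoms, and it is bounded below by $\nu N_b/2$ minus a constant. The ground state thus lies in one of finitely many finite-dimensional sectors, and $\Omega$ is continuous and piecewise analytic in $\nu$. Where it is differentiable, the Hellmann–Feynman theorem gives

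$$
\nu\frac{d\Omega}{d\nu}=\sum_{\mathbf Q}\Big(\nu\,\langle b^\dagger_{\mathbf Q}b_{\mathbf Q}\rangle+\tilde g\,{\rm Re}\,\langle b^\dagger_{\mathbf Q}P_{\mathbf Q}\rangle\Big)\tag{10}
$$

in a ground state $\Psi$. To eliminate the mixed term, we use $[b_{\mathbf Q},K]=(\nu+E_Q)b_{\mathbf Q}+\tilde gP_{\mathbf Q}$. Multiplying by $b^\dagger_{\mathbf Q}$ from the left and using $K\Psi=\Omega\Psi$ yields

$$
(\nu+E_Q)\langle b^\dagger_{\mathbf Q}b_{\mathbf Q}\rangle+\tilde g\,\langle b^\dagger_{\mathbf Q}P_{\mathbf Q}\rangle=-\langle b^\dagger_{\mathbf Q}(K-\Omega)b_{\mathbf Q}\rangle .\tag{11}
$$

Let $|f\rangle$ be the eigenstates of $K$, with excitation energies $\omega_f\ge0$. We define an average over close pairs by

$$
\overline{F}=\frac1{N_b}\sum_{\mathbf Q,f}|\langle f|b_{\mathbf Q}|\Psi\rangle|^2\,F(\mathbf Q,\omega_f),\tag{12}
$$

and introduce

$$
X=\overline{\omega}+\overline{Q^2}/4m\;\ge\;0 .\tag{13}
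$$

This is the center of mass energy of a close pair, plus the excitation energy left in the gas when the pair is suddenly removed. We call it the pair fluctuation energy.

Inserting (11) into (10) gives $\nu\,d\Omega/d\nu=-N_bX$. With $\nu\propto1/r^\star$ and Eq. (4), this becomes

$$
\Big(\frac{\partial p}{\partial r^\star}\Big)_{\mu,\,a_\mu}=-\frac{\mathcal C X}{4\pi}\;\le\;0 .\tag{14}
$$

The upper bound in (9) is attained as $r^\star\to0$. To see this, let $\Psi_0$ be a ground state of $K_0$ and consider

$$
\exp\Big(-\sqrt{G/\nu}\,\sum_{\mathbf Q}b^\dagger_{\mathbf Q}P_{\mathbf Q}\Big)\,\Psi_0\otimes|0\rangle .
$$

The $P_{\mathbf Q}$ commute with each other, so this state is annihilated by every $B_{\mathbf Q}$ with $\eta=0$. By (7), its energy exceeds $\Omega_0$ by

$$
\frac{r^\star}{4\pi}\sum_{\mathbf Q}\langle\phi^\dagger_{\mathbf Q}(K_0-\Omega_0+E_Q)\phi_{\mathbf Q}\rangle+O(r^{\star2}),\tag{15}
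$$

where $\phi_{\mathbf Q}=-mGP_{\mathbf Q}$ is the renormalized pair field of the single channel model. This vanishes with $r^\star$. Integrating (14) therefore gives

$$
p_0(\mu,1/a_\mu)-p(\mu,1/a,r^\star)=\frac1{4\pi}\int_0^{r^\star}dr'\;\mathcal C(r')\,X(r').\tag{16}
$$

Among all resonances with the same phase shift at energy $2\mu$, the broadest thus has the largest pressure. Mean-field theory is known to become accurate for $r^\star\to\infty$ [11]. Extended to infinity, the integral (16) is then the entire correction to mean-field theory at a broad resonance.

## 2. TAN RELATIONS BEYOND LEADING ORDER

We now take the thermodynamic and zero-range limits and consider the ground state at $r^\star=0$. The averages (12) then refer to $\phi_{\mathbf Q}$ instead of $b_{\mathbf Q}$, with total weight $\mathcal CV$. The momentum distribution of close pairs decays like $Q^{-2s-4}$ with the three-body exponent $s=1.773$ [12], so its second moment converges.

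### 2.1 The range derivative

The second inequality in (9) is an equality at $r^\star=0$. Comparing the slopes of its two sides at fixed $a$, with the help of (4) and (6), gives

$$
\frac{\partial p}{\partial r^\star}\le\frac{\mu\,\mathcal C}{2\pi}.
$$

We now use $r_e=-2r^\star$ and the thermodynamic identity $(\partial\epsilon/\partial r_e)_n=-(\partial p/\partial r_e)_\mu$. The result is

$$
\boxed{\;\frac{\partial\epsilon}{\partial r_e}\;\le\;\frac{\mu\,\mathcal C}{4\pi}\;}\tag{17}
$$

at any scattering length and any polarization.

Werner and Castin have shown that, for Galilean invariant short-range interactions, the leading range correction is linear in $r_e$ with a model independent coefficient [3]. Although (17) was derived with $r_e<0$, it therefore holds equally for potentials with positive effective range. In particular, the coefficient is negative wherever $\mu<0$.

Equation (14) identifies the difference between the two sides of (17):

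$$
\frac{\partial\epsilon}{\partial r_e}=\frac{\mathcal C}{8\pi}\,(2\mu-X).\tag{18}
$$

This identity is the second quantized form of the expression for $\partial E/\partial r_e$ in Ref. [3]. The additional information lies in the positivity of both terms in $X$.

### 2.2 The tail of the momentum distribution

The angular average of the momentum distribution has the expansion

$$
n_\sigma(k)=\frac{\mathcal C}{k^4}+\frac{\mathcal D}{k^6}+\ldots
$$

According to Ref. [3], the subleading coefficient is

$$
\mathcal D=16\pi m\,\frac{\partial\epsilon}{\partial r_e}+\frac{\mathcal C}{2}\,\overline{Q^2}.\tag{19}
$$

When (18) is inserted, the unknown center of mass term cancels:

$$
\mathcal D=2m\,\mathcal C\,(2\mu-\overline\omega).\tag{20}
$$

Since $\overline{Q^2}\ge0$ in (19) and $\overline\omega\ge0$ in (20), we obtain

$$
\boxed{\;16\pi m\,\frac{\partial\epsilon}{\partial r_e}\;\le\;\mathcal D\;\le\;4m\mu\,\mathcal C\;}\tag{21}
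$$

The lower bound is implicit in Ref. [3], while the upper bound is specific to the ground state. Both are derivatives of the equation of state, and they differ by $2m\mathcal CX$.

### 2.3 Solvable limits

For a dilute gas of dimers, $\mu=-1/2ma^2$ and $\mathcal C=4\pi n/a$. The right side of (17) is then $-n/2ma^3$. This equals the left side, as follows from the binding energy $(1+r_e/a)/ma^2$. The distribution $n_\sigma=\mathcal C/(k^2+a^{-2})^2$ likewise saturates (21). Neither bound can therefore be improved by a constant factor.

At weak coupling, $\phi$ creates two holes in the Fermi sea. This gives $\overline\omega=4\varepsilon_F/5$ and $\overline{Q^2}/4m=3\varepsilon_F/5$, so that $X=7\varepsilon_F/5$. With $\mathcal C=(2\pi na)^2$, Eq. (18) becomes

$$
\frac{\partial\epsilon}{\partial r_e}=\frac{n\,\varepsilon_F\,k_F^3a^2}{10\pi},
$$

which is the known perturbative result [13].

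Within BCS theory, the pressure depends on $r^\star$ only through $a_\mu$. Hence $X=0$ at all couplings, and (17) is again an equality.

## 3. UNITARY FERMIONS

### 3.1 An inequality between universal numbers

For the balanced unitary gas, $\mu=\xi_s\varepsilon_F$ and $\mathcal C=2\zeta k_F^4/5\pi$. With the expansion (1), Eq. (18) takes the form

$$
\boxed{\;\zeta_e=\frac{\xi_s\,\zeta}{2}-\frac{\zeta}{4}\,\frac{X}{\varepsilon_F}\;\le\;\frac{\xi_s\,\zeta}{2}\;}\tag{22}
$$

Similarly, Eq. (21) becomes

$$
\frac{4\zeta_e}{\zeta}\;\le\;\frac{\mathcal D}{\mathcal C\,k_F^2}\;\le\;2\xi_s .\tag{23}
$$

We use the experimental values quoted in Ref. [1], namely $\xi_s=0.37(1)$ [14] and $3\pi^2\mathcal C/k_F^4=3.17(9)$ [15]. The latter corresponds to $\zeta=0.841(24)$. Without any numerical input, this gives

$$
\zeta_e\le0.156(6),\qquad \mathcal D\le0.74(2)\,\mathcal C\,k_F^2 .\tag{24}
$$

The mean-field value $\zeta_e=0.273$, which follows from (22) with $\xi_s=0.5906$ and $\zeta=0.925$, is thereby excluded. For $^6$Li at $k_Fr_e\simeq0.03$ [1], the finite range can raise the measured Bertsch parameter by at most $0.005$ at first order.

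The table combines the same experimental values with published Monte Carlo results for $\zeta_e$. The errors are the quoted ones, added in quadrature.

| $\zeta_e$ | Source | Fraction of the bound (24) | $X/\varepsilon_F$ | Lower bound on $\mathcal D/\mathcal Ck_F^2$ |
|---|---|---|---|---|
| 0.127(4) | fixed node, extrapolated to large $N$ [7] | 0.82 | 0.14(3) | 0.60(3) |
| 0.11(3) | auxiliary field, $N=66$ [6] | 0.71 | 0.22(15) | 0.52(14) |
| 0.087(1) | fixed node, pseudopotential [8] | 0.56 | 0.33(2) | 0.41(1) |

All three results obey the inequality. With the first entry, the subleading tail is confined to

$$
0.60\lesssim\frac{\mathcal D}{\mathcal Ck_F^2}\lesssim0.74 .
$$

This determines it to about ten percent from thermodynamic information alone. The other entries give wider intervals, so the main uncertainty is the disagreement between the simulations.

The comparison in section 1 also has a consequence beyond first order in the range. Tune a resonance of arbitrary width to $1/a_\mu=0$, with $\mu>0$. Write its pressure as $\xi(r^\star)^{-3/2}$ times that of the ideal gas at the same $\mu$. By (9) and (14), the function $\xi(r^\star)$ is non-decreasing and obeys

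$$
\xi_s\le\xi(r^\star)\le0.5906 .\tag{25}
$$

A variational calculation at any finite width therefore gives an upper bound on $\xi_s$, with no extrapolation in $r^\star$.

### 3.2 Coherence of close pairs

The pair fluctuation energy in the table is four to ten times smaller than its weak coupling value $1.4\,\varepsilon_F$. This has consequences for the pair correlation function of the homogeneous gas,

$$
\Pi(\mathbf r,\tau)=\langle\phi^\dagger(\mathbf r)\,e^{-\tau(K_0-\Omega_0)}\,\phi(0)\rangle=\mathcal C\;\overline{e^{-i\mathbf Q\cdot\mathbf r-\omega\tau}} .
$$

For real $x$ and $y\ge0$, one has $e^{-y}\cos x\ge1-x^2/2-y$. Isotropy gives $\overline{(\mathbf Q\cdot\mathbf r)^2}=r^2\,\overline{Q^2}/3$. It follows that

$$
\frac{\Pi(\mathbf r,\tau)}{\mathcal C}\ge1-\frac{r^2}{6}\,\overline{Q^2}-\tau\,\overline\omega .
$$

Both moments are non-negative, and their weighted sum (13) is fixed by (22). Therefore

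$$
\frac{\Pi(\mathbf r,\tau)}{\mathcal C}\;\ge\;1-\Big(2\xi_s-\frac{4\zeta_e}{\zeta}\Big)\max\Big\{\frac{(k_Fr)^2}{3},\;\varepsilon_F\tau\Big\}.\tag{26}
$$

At $\tau=0$ and $k_Fr=2$, the central values of the three entries give lower bounds of $0.82$, $0.71$ and $0.57$. The corresponding value in the weak coupling limit is $[3j_1(k_Fr)/k_Fr]^2=0.43$.

By Markov's inequality, moreover, at most a fraction $X/\varepsilon_F$ of the contact comes from pairs with $\omega+Q^2/4m\ge\varepsilon_F$. Even the largest central value in the table puts two thirds of the contact below this energy. Ground state energies thus suffice to show that most close pairs move slowly and can be removed with little disturbance to the gas.

### 3.3 Limitations

The results above constrain the universal numbers of the unitary gas, but they do not give a more precise value of $\xi_s$ itself. Equation (26) establishes coherence over finite distances only and does not imply long-range order. We have no lower bound on $\zeta_e$, which would require an independent upper bound on $X$. At finite temperature, the optimal $\eta$ in (8) grows like $T\ln(1/r^\star)$ for small $r^\star$. The comparison then remains valid, but it does not yield a finite bound on the range derivative.

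## References

[1] W. Zwerger, *Strongly Interacting Fermi Gases*, arXiv:1608.00457.

[2] S. Tan, Ann. Phys. **323**, 2952, 2971 and 2987 (2008).

[3] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012), Sec. VII.

[4] E. Braaten, D. Kang and L. Platter, Phys. Rev. A **78**, 053606 (2008).

[5] S. B. Emmons, D. Kang and L. Platter, arXiv:1604.07509.

[6] J. Carlson, S. Gandolfi, K. E. Schmidt and S. Zhang, Phys. Rev. A **84**, 061602 (2011); value as quoted in Ref. [7].

[7] M. M. Forbes, S. Gandolfi and A. Gezerlis, Phys. Rev. A **86**, 053603 (2012).

[8] L. M. Schonenberg and G. J. Conduit, Phys. Rev. A **95**, 013633 (2017).

[9] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics 2* (Springer, 1997), Sec. 5.3.

[10] F. Werner, L. Tarruell and Y. Castin, Eur. Phys. J. B **68**, 401 (2009).

[11] V. Gurarie and L. Radzihovsky, Ann. Phys. **322**, 2 (2007).

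[12] F. Werner and X. Leyronas, arXiv:2211.09765.

[13] H.-W. Hammer and R. J. Furnstahl, Nucl. Phys. A **678**, 277 (2000).

[14] M. J. H. Ku, A. T. Sommer, L. W. Cheuk and M. W. Zwierlein, Science **335**, 563 (2012); G. Zürn et al., Phys. Rev. Lett. **110**, 135301 (2013).

[15] S. Hoinka et al., Phys. Rev. Lett. **110**, 055305 (2013).
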